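# Subring subgroups of Chevalley groups with two root lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a Chevalley group of type $B_n$, $C_n$, $F_4$ or $G_2$, and let $K\subseteq R$ be commutative rings. We prove the sandwich classification of the subgroups between $E(K)$ and $G(R)$. In rank at least 3 there is no hypothesis on the rings. In rank 2 we assume that $K$ has no residue field with two elements, and we show that this is necessary.

## 1. Introduction

Rings are commutative with 1. Let $\Phi$ be a root system of type $B_n$, $C_n$ ($n\ge2$), $F_4$ or $G_2$. Put $p=3$ for $G_2$ and $p=2$ otherwise. Let $G$ be a Chevalley–Demazure group scheme of type $\Phi$ with any weight lattice, and let $E(K)$ be the elementary subgroup of $G(K)$.

For a pair $\Lambda=(\Lambda_l,\Lambda_s)$ of additive subgroups of a ring $R$, write $\Lambda_\alpha=\Lambda_l$ for long roots $\alpha$ and $\Lambda_\alpha=\Lambda_s$ for short ones. Put
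$$E(\Lambda)=\langle x_\alpha(\Lambda_\alpha):\alpha\in\Phi\rangle .$$
The pair is *admissible* if
$$1\in\Lambda_l,\qquad p\Lambda_s\subseteq\Lambda_l\subseteq\Lambda_s,\qquad \Lambda_l\Lambda_s\subseteq\Lambda_s,\qquad t^p\Lambda_l\subseteq\Lambda_l\quad(t\in\Lambda_s),$$
and if $\Lambda_l$ (respectively $\Lambda_s$) is a ring whenever $\Phi$ has two long (respectively short) roots at angle $120^\circ$. These are the pairs used in [NS], with the carpet condition $\Lambda_l\Lambda_s\subseteq\Lambda_s$ written out.

Consider the condition

$(*)$ *$\Phi$ has rank at least 3, or there is no ring homomorphism $K\to\mathbb F_2$.*

**Theorem 1.** *Let $K\subseteq R$ be rings and assume $(*)$. For every subgroup $H$ with $E(K)\le H\le G(R)$ there is a unique admissible pair $\Lambda$ in $R$ such that $K\subseteq\Lambda_l$ and*
$$E(\Lambda)\le H\le N_{G(R)}(E(\Lambda)).$$
*If $(*)$ fails, this conclusion is false for $R=K\times\mathbb F_2$.*

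### Previous results

To my knowledge, the best previous results are the following.

* Nuzhin [N1, N2] treated algebraic field extensions. Nuzhin and Yakushevich [NY] treated a principal ideal domain inside its field of fractions.
* Stepanov [S2] treated arbitrary extensions in types $B_n,C_n,F_4$ when $2$ is invertible in $K$.
* Bak and Stepanov [BS] treated $\mathrm{Sp}_{2n}$, $n\ge3$, when $2=0$.
* Nuzhin and Stepanov [NS] extended this to all groups of types $B_n,C_n$, $n\geq3$, and to the Steinberg group of type $C_n$, again with $2=0$. They conjectured the same result for $F_4$.

For simply laced root systems the statement already fails for a field $F$ inside $F[t]$, by [S1].

### What is new

Theorem 1 adds the following cases, each for arbitrary $R\supseteq K$.

1. Type $F_4$ in characteristic 2. This proves the conjecture of [NS].
2. Types $B_n,C_n$ ($n\ge3$) and $F_4$ when $2$ is neither zero nor invertible. The main example is $K=\mathbb Z$.
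3. Type $G_2$, in all characteristics. The identity with constants on which [S2, BS] rest is false in this type [NeS].
4. Type $B_2=C_2$ when $2$ is not invertible.

In the last two cases the condition $(*)$ is exact. We also obtain two corollaries.

**Corollary 2.** *Assume $(*)$. If $M\le G(R)$ is normalized by $E(K)$, then $[M,E(K)]$ is the group generated by the $E(K)$-conjugates of the root elements $x_\alpha(t)$ lying in $M$.*

**Corollary 3.** *In rank at least 3, Theorem 1 also holds for the subgroups of the Steinberg group $\mathrm{St}(\Phi,R)$ containing the image of $\mathrm{St}(\Phi,K)$. Here $E(\Lambda)$ is replaced by the subgroup generated by the corresponding Steinberg generators.*

### Method

The proofs in [S2, BS] use identities with constants attached to "small" elements [Go, NeS]. These elements are semisimple when $2$ is invertible and unipotent when $2=0$. We use a single element of $E(\mathbb Z)$ that works in every characteristic (§4).

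For $p=2$ we follow the outline of [S2, BS]: an identity, a lemma on parabolic subgroups, and a transporter lemma (§5). The last two steps need new proofs, and ours use no information about the quotient $N(E(\Lambda))/E(\Lambda)$. For $G_2$ we construct a word map with unipotent values and recover the matrix entries of $H$ from its coordinates (§6).

## 2. Notation and standard facts

We write ${}^gx=gxg^{-1}$ and $[g,x]=gxg^{-1}x^{-1}$. The symbols $T$, $B=TU$, $U^-$, $X_\alpha$, $h_\alpha(t)$ and $w_\alpha=w_\alpha(1)$ have their usual meaning [St]. We use Bourbaki's coordinates $\varepsilon_i$ and regard $B_2$ as $C_2$. In $G_2$ the simple roots are $a$ (short) and $b$ (long). Throughout, $D=E(K)$.

If $\alpha$ is long, $\gamma$ is short and $\alpha+\gamma\in\Phi$, then
$$[x_\alpha(t),x_\gamma(u)]=x_{\alpha+\gamma}(\pm tu)\cdots x_{\alpha+p\gamma}(\pm tu^p),\tag{2.1}$$
with one further factor from $X_{2\alpha+3\gamma}$ when $p=3$. For an admissible pair, the commutator formula shows that $U(\Lambda)=\prod_{\gamma>0}x_\gamma(\Lambda_\gamma)$ is a group, independent of the order of the factors. We use the same notation for other unipotent groups generated by root subgroups.

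Let $\delta$ be the highest root and $\beta$ the highest short root. Put $\deg\gamma=\langle\gamma,\delta^\vee\rangle$, and grade the Lie algebra $\mathfrak g=\bigoplus\mathfrak g_i$ accordingly. Then $\deg\beta=1$ and $s_\beta\delta=\delta-p\beta$.

Let $P=QL$ be the corresponding parabolic subgroup. The roots of $L$ have degree 0, and those of $Q$ have degree 1 or 2. The subgroup $X_\delta$ is central in $Q$, and $Q/X_\delta\cong\mathfrak g_1$ as an $L$-module. We denote this projection by $x\mapsto\bar x$.

We use four standard facts.

**(F1)** The ring $\mathbb Z[G]$ embeds in the domain $\mathbb C[G]$. Hence an integral polynomial identity that holds on a dense subset of $G(\mathbb C)$ holds on $G(R)$ for every $R$.

**(F2)** Let $V$ be an admissible lattice in a representation whose weights generate the character lattice of $T$. Then the matrix coefficients of $V$ generate $\mathbb Z[G]$ [Bo, §§3–4].

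**(F3)** Let $G$ be simply connected and $q$ a prime. The following modules are absolutely irreducible for $E(\mathbb F_q)$: the spin module of $B_n$, the natural module of $C_n$, the 26-dimensional module of $F_4$ if $q\ne3$, and the adjoint module of $F_4$ if $q\neq2$. See [St, §13] and [L].

**(F4)** The group scheme $G_2$ over $\mathbb F_3$ has an endomorphism $\theta$ with $\theta(x_\gamma(t))=x_{\gamma^*}(\pm t)$ for long $\gamma$, and $\theta(x_\gamma(t))=x_{\gamma^*}(\pm t^3)$ for short $\gamma$. Here $*$ commutes with negation and interchanges $a\leftrightarrow b$, $a+b\leftrightarrow3a+b$ and $\beta\leftrightarrow\delta$. Also $\theta(h_a(t)h_b(u))=h_b(t^3)h_a(u)$. This is the special isogeny; see [Sm].

For an admissible pair $\Lambda$, let $S$ be the ring generated by $\Lambda_s$. Let $A$ be the ring generated by all $t^p$ and $pt$ with $t\in\Lambda_s$. For $p=2$ the squares alone generate $A$. Both $\Lambda_l$ and $\Lambda_s$ are $A$-modules, and $S$ is integral over $A$.

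If $\mathfrak m$ is a maximal ideal of $A$, then $\Lambda_{\mathfrak m}$ is admissible and $S_{\mathfrak m}$ is local. Indeed, if $p\notin\mathfrak m$ then $S_{\mathfrak m}=A_{\mathfrak m}$. Otherwise all $p$-th powers in $S/\mathfrak mS$ lie in $A/\mathfrak m$. By lying over, every ring between $A_{\mathfrak m}$ and $S_{\mathfrak m}$ is local too.

In rank 2, condition $(*)$ says that the elements $k^2-k$ generate the unit ideal of $K$. The subring $K_0$ generated by the squares of $K$ then has the same property, since a homomorphism $\phi:K_0\to\mathbb F_2$ would give the homomorphism $k\mapsto\phi(k^2)$ on $K$.

**We assume $(*)$ from now on, unless stated otherwise.**

## 3. Root elements

Let $M\le G(R)$ be normalized by $D$. The group $I_\alpha=\{t:x_\alpha(t)\in M\}$ depends only on the length of $\alpha$. We call $I=(I_l,I_s)$ the *level* of $M$. A real linear form is *generic* if it is injective on $\Phi\cup\{0\}$.

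**Lemma 3.1.** *Let $f$ be generic. Suppose that $\prod_{f(\gamma)>0}x_\gamma(t_\gamma)\in M$, with the factors in order of increasing $f$. Then $t_\gamma\in I_\gamma$ for all $\gamma$.*

*Proof.* In this proof, positivity and the roots $\beta,\delta$ refer to $f$. Put
$$U_{>\alpha}=\prod_{f(\gamma)>f(\alpha)}X_\gamma(R),\qquad J_\alpha=\{t:M\cap x_\alpha(t)U_{>\alpha}\neq\emptyset\}\quad(\alpha>0).$$
It suffices to prove $J_\alpha\subseteq I_\alpha$. Clearly $J_\delta=I_l$. Commuting with $x_\gamma(1)$ gives
$$N_{\alpha\gamma}J_\alpha\subseteq J_{\alpha+\gamma}\qquad(\alpha,\gamma,\alpha+\gamma\in\Phi^+),\tag{3.1}$$
where $N_{\alpha\gamma}$ is the structure constant. If $p=2$, every positive short root can be raised to $\beta$ by simple reflections, and each step has $N=\pm1$. So in this case $J_\alpha\subseteq J_\beta$ for all short $\alpha$.

We shall use the following *removal step*. Suppose $J_\gamma\subseteq I_\gamma$ is known for all roots of one length and all generic forms. Let $\Sigma\subseteq\Phi^+$ be closed, and let $u\in M$ be a product of root elements with roots in $\Sigma$. Suppose $\gamma\in\Sigma$ has the given length and spans an extremal ray of the cone generated by $\Sigma$. Some generic form is positive on $\Sigma$ and smallest at $\gamma$. Hence $u=x_\gamma(r)u'$, where $r\in I_\gamma$ and $u'\in M$ is supported on the closed set $\Sigma\setminus\{\gamma\}$. The coordinate at the $f$-smallest root of $\Sigma$ is unchanged, unless that root is $\gamma$.

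*Types $B_n$ ($n\ge3$), $F_4$, $G_2$.* The long roots form an irreducible simply laced system with highest root $\delta$. So (3.1) gives $J_\alpha\subseteq I_l$ for long $\alpha$.

All roots with $f(\gamma)>f(\beta)$ are long. A pointed cone that is not a ray has at least two extremal rays. We can therefore remove these long roots one at a time, which gives $J_\beta\subseteq I_s$. This finishes the proof if $p=2$.

For $G_2$, (3.1) gives
$$J_a\subseteq J_{a+b},\qquad 2J_{a+b}\subseteq I_s,\qquad 3J_{a+b}\subseteq I_l.$$
It remains to see that $I_l\subseteq I_s$. Commutators of long root elements show that $I_l$ is a $K$-module. For $t\in I_l$ and $k\in K$,
$$[x_b(tk),x_a(1)]^{-1}[x_b(t),x_a(k)]\in M\cap x_\beta(\pm t(k^2-k))U_{>\beta}.$$
Thus $(k^2-k)I_l\subseteq I_s$, and $(*)$ gives $I_l\subseteq I_s$.

*Type $C_n$.* Choose coordinates with $f(\varepsilon_1)>\dots>f(\varepsilon_n)>0$. For $u=\prod_{i\le j}x_{\varepsilon_i+\varepsilon_j}(b_{ij})$, with $b_{ji}=b_{ij}$, and for $i\ne j$, we have
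$$[u,x_{\varepsilon_i-\varepsilon_j}(k)]=\prod_{m\ne i}x_{\varepsilon_i+\varepsilon_m}(\pm kb_{jm})\cdot x_{2\varepsilon_i}(\pm k^2b_{jj}\pm2kb_{ij}).\tag{3.2}$$

We treat short roots first. We must show that $u=x_\beta(t)x_\delta(r)\in M$ implies $t\in I_s$. For $n\ge3$, use $[u,x_{\varepsilon_3-\varepsilon_2}(1)]=x_{\varepsilon_1+\varepsilon_3}(\pm t)$.

For $n=2$, let $\mathcal M$ be the additive group of all such pairs $(t,r)$. It is stable under sign changes of either coordinate, by inversion and conjugation with $h_\delta(-1)$. The Weyl group is transitive on the pairs consisting of a short and a long root at angle $45^\circ$, so all such pairs define the same group $\mathcal M$. Let $(t,r)\in\mathcal M$ and $c,k\in K$.

* Commuting with $x_{-2\varepsilon_2}(c)$ gives $(ct,ct^2)\in\mathcal M$.
* The two instances of (3.2) give $(0,2kt)\in\mathcal M$, and then $(kr,k^2r)\in\mathcal M$.

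Composing these operations gives $(kct^2,k^2ct^2)\in\mathcal M$. Subtract the same element with $(k,c)$ replaced by $(1,kc)$. This gives $(0,(k^2-k)ct^2)\in\mathcal M$, so $(0,t^2)\in\mathcal M$ by $(*)$. Since $(t,t^2)\in\mathcal M$, we get $t\in I_s$.

Now let $t\in J_{2\varepsilon_j}$. Remove short extremal roots until none remain. The remaining cone is generated by positive long roots, so we obtain $u\in M$ as in (3.2), with $b_{jj}=t$. By the short root case, each factor on the right of (3.2) lies in $M$, for all indices and all $k\in K$.

If $n\ge3$, using a third index shows that $b_{ij}\in I_s$. Commutators of orthogonal short root elements give $2I_s\subseteq I_l$. Hence $b_{jj}\in I_l$.

If $n=2$, applying (3.2) to a single long root element shows that $I_l$ is a $K_0$-module. Comparing the last factors in (3.2) for $k\in K_0$ and for $k=1$ gives $(k^2-k)b_{jj}\in I_l$. Again $b_{jj}\in I_l$. ∎

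**Lemma 3.2.**

1. *If $D\le H\le G(R)$, the level $\Lambda$ of $H$ is admissible, $K\subseteq\Lambda_l$, and $H\cap Q(R)=Q(\Lambda)$.*
2. *Let $\Lambda$ be admissible with $K\subseteq\Lambda_l$. Let $M$ be normalized by $E(\Lambda)$ and have level $I$. Then*
$$I_l\Lambda_s\subseteq I_s,\qquad u^pI_l\subseteq I_l\ \ (u\in\Lambda_s),\qquad u^p\Lambda_l\subseteq I_l\ \ (u\in I_s).$$
*In particular, if $M$ contains some $x_\alpha(1)$, then $M\ge E(\Lambda)$.*
3. *$D$ is perfect.*

*Proof.* Applying Lemma 3.1 to (2.1) gives (2). In (1), it gives $\Lambda_l\Lambda_s\subseteq\Lambda_s$ and $u^p\Lambda_l\subseteq\Lambda_l$ for $u\in\Lambda_s$. Two short roots with long sum give $p\Lambda_s\Lambda_s\subseteq\Lambda_l$. Two roots of equal length at angle $120^\circ$ give closure under multiplication, except for the short roots of $G_2$. There we get $2\Lambda_s\Lambda_s\subseteq\Lambda_s$, which suffices because $3\Lambda_s\Lambda_s\subseteq\Lambda_s$. The last assertion of (1) is Lemma 3.1.

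Finally, $[D,D]$ contains (2.1) with $t=u=1$. So it contains some $x_\alpha(1)$, and (3) follows from (2). ∎

The next lemma is needed only for uniqueness and sharpness; see [N3] for related results. Its proof uses Tavgen's reduction to rank one [Tv].

**Lemma 3.3.** *For every admissible pair, $E(\Lambda)\cap U(R)=U(\Lambda)$. This does not require $(*)$.*

*Proof.* The left side lies in $U(S)$, and membership in the $A$-modules $\Lambda_\gamma$ is a local condition. So we may assume that $A$ and $S$ are local. Put
$$T_0=\{\tau\in T(S):\gamma(\tau)\Lambda_\gamma=\Lambda_\gamma\text{ for all }\gamma\}.$$

Let $t,u\in\Lambda_\alpha$, and suppose that $c=t$ or $c=1+tu$ is a unit of $S$. Then $c^p\in A^\times$. From $c^{-1}=c^{p-1}/c^p$ we get $t^{-1}\in\Lambda_\alpha$ in the first case, and $t/c,u/c\in\Lambda_\alpha$ in the second.

Moreover $h_\alpha(c)\in T_0$. Indeed, if $p\nmid\langle\gamma,\alpha^\vee\rangle$, then either $\alpha$ is long and $\gamma$ is short, or $\Lambda_\alpha=\Lambda_\gamma$ is a ring. In both cases $c\Lambda_\gamma\subseteq\Lambda_\gamma$.

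Let $\alpha$ be simple. Put $Y_\pm=x_{\pm\alpha}(\Lambda_\alpha)$ and $B_0=Y_+T_0$. If $t$ is a unit, then $x_{-\alpha}(t)\in x_\alpha(t^{-1})w_\alpha B_0$. Otherwise $c=1+tu$ is a unit and
$$x_\alpha(u)x_{-\alpha}(t)=x_{-\alpha}(t/c)h_\alpha(c)x_\alpha(u/c).$$
So $Y_-B_0\cup Y_+w_\alpha B_0$ is stable under left multiplication by $Y_+$ and by $w_\alpha$. Hence the group $L_\alpha=\langle Y_+,Y_-,T_0\rangle$ equals $Y_+Y_-B_0$.

Let $U_\alpha^\pm$ be obtained from $U^\pm(\Lambda)$ by omitting the root $\pm\alpha$. These groups are normalized by $L_\alpha$, so
$$U(\Lambda)U^-(\Lambda)T_0U(\Lambda)=L_\alpha U_\alpha^+U_\alpha^-U_\alpha^+.$$
The left side is therefore stable under every $L_\alpha$, and so contains $E(\Lambda)$. If an element $u_1v\tau u_2$ of this product lies in $U(S)$, then $v\tau=1$. ∎

## 4. An integral small element

In §§4–6 the group $G$ is simply connected.

**Lemma 4.1.** *There is an element $y\in E(\mathbb Z)$ of finite order such that ${}^yx_\delta(t)=x_{\delta-p\beta}(\pm t)$ and $B(\mathbb C)\,C(y)$ is dense in $G(\mathbb C)$. Here $C(y)$ is the centralizer of $y$ in $G(\mathbb C)$.*

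*Proof.* We define $y\in w_\beta B$ and compute the dimension $d$ of its complex conjugacy class.

*Type $B_n$.* Put $y=\prod_{j\ge2}h_{\varepsilon_1+\varepsilon_j}(-1)\cdot w_\beta$. In the vector representation, $y$ acts as $-1$ on the weight spaces of $0$ and of $\pm\varepsilon_j$ for $j\geq2$. On the remaining plane it has eigenvalues $1$ and $-1$. So it acts as minus a reflection, and $d=2n$.

*Types $C_n$ and $F_4$.* For $C_n$ put $h=h_\delta(-1)$. For $F_4$ put $h=h_\gamma(-1)$, where $\gamma$ is short and at angle $60^\circ$ to $\beta$. Then $\beta(h)=-1$. Put $y=hw_\beta$.

In the complex $\mathrm{SL}_2$ of the root $\beta$, we have $w_\beta=r^2$ for a rotation $r$, and $h$ inverts $r$. Thus $y=r^{-1}hr$. So $d$ is the number of roots that are nontrivial on $h$, namely $4n-4$ for $C_n$ and $16$ for $F_4$.

*Type $G_2$.* Put $y=w_\beta x_\beta(1)$. This is the matrix $\left(\begin{smallmatrix}0&1\\-1&-1\end{smallmatrix}\right)$ in the $\mathrm{SL}_2$ of $\beta$. It is conjugate to $h_\beta(e^{2\pi i/3})$. Its centralizer is connected of type $A_2$, so $d=6$.

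The formula for ${}^yx_\delta(t)$ is clear in every case.

For density we use a dimension count familiar from spherical conjugacy classes [CCC]. The length $\ell(s_\beta)$ is the number of roots having positive inner product with $\beta$. It equals $2n-1$, $4n-5$, $15$, $5$ in types $B_n,C_n,F_4,G_2$ respectively. Thus $\ell(s_\beta)=d-1$.

For $u\in U$ and $\tau\in T$ we have $({}^{u\tau}y)B=uw_\beta B$. So the $B$-conjugacy class of $y$ maps onto a Schubert cell of dimension $d-1$. The fibres have positive dimension, because $T$ does not centralize $y$. Hence the $B$-class is open in the $G$-class, and the density follows. ∎

We also write $y$ for its image in $D$.

## 5. Types $B_n$, $C_n$ and $F_4$

In this section $p=2$. Let $D\le H\le G(R)$ have level $\Lambda$. Put $E=E(\Lambda)$ and $N=N_{G(R)}(E)$. We prove that $H\le N$.

Let $L_1\le L$ be the kernel of the character by which $L$ acts on $X_\delta$, and put $P_1=QL_1$. The group $L_1$ centralizes both $X_\delta$ and $X_{-\delta}$.

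**Proposition 5.1.** $H\cap P_1(R)\le N$.

*Proof.* Let $g=um\in H$, with $u\in Q(R)$ and $m\in L_1(R)$. The element $g$ normalizes $H\cap Q(R)=Q(\Lambda)$. Hence $m$ preserves
$$V_\Lambda=\bigoplus_{\deg\gamma=1}\Lambda_\gamma e_\gamma\subseteq\mathfrak g_1(R),$$
where the $e_\gamma$ belong to a Chevalley basis. Define the $R$-linear form $\varphi$ on $\mathfrak g_1(R)$ by $u^{-1}xu=x\,x_\delta(\varphi(\bar x))$ for $x\in Q(R)$. Then
$${}^mQ(\Lambda)={}^{u^{-1}}Q(\Lambda)=\{x\,x_\delta(\varphi(\bar x)):x\in Q(\Lambda)\}.\tag{5.1}$$

**Step 1: $\varphi(V_\Lambda)\subseteq\Lambda_l$.**

*Types $B_n$ ($n\ge3$) and $F_4$.* Here $\Lambda_l$ is a ring, the long roots are $\pm\varepsilon_i\pm\varepsilon_j$, and $\delta=\varepsilon_1+\varepsilon_2$. Put
$$\mathfrak q=V_\Lambda+\Lambda_le_\delta,\qquad\mathfrak z=\{Z\in\mathfrak g_0(R):[Z,V_\Lambda]\subseteq V_\Lambda\}.$$
Both are preserved by $m$. So $m$ normalizes the group
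$$Y=\{x\in Q(R):x\mathfrak q=\mathfrak q,\ (x-1)\mathfrak z\subseteq\mathfrak q\}.$$

Write $Z\in\mathfrak z$ as $Z_0+\sum Z_\nu e_\nu$, with $Z_0$ in the Cartan subalgebra. Each long root $\nu$ of degree 0 is a difference of two long roots of degree 1, so $Z_\nu\in\Lambda_l$. Also $\gamma(Z_0)\in\Lambda_l$ for long $\gamma$ of degree 1. As $\delta$ is a sum of two such roots, $\delta(Z_0)\in\Lambda_l$.

For $\deg\gamma=1$ we have
$$x_\gamma(t)Z-Z=[te_\gamma,Z]\pm t^2Z_{\delta-2\gamma}e_\delta .$$
The last term occurs only for short $\gamma$, and then $\delta-2\gamma$ is long. Also
$$x_\delta(t)Z-Z=-t\,\delta(Z_0)e_\delta .$$
Since $Q(\Lambda)$ preserves $\mathfrak q$, these formulas give $Q(\Lambda)\le Y$.

By (5.1), $x_\delta(\varphi(v))\in Y$ for every $v\in V_\Lambda$. Apply this element to the coroot $Z$ of a long root of degree 1. Since $Z\in\mathfrak z$ and $\delta(Z)=1$, we get $\varphi(v)\in\Lambda_l$.

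*Type $C_n$.* For $c\in R$, the rule $x_\gamma(t)\mapsto x_\gamma(c^{\deg\gamma}t)$ defines an endomorphism $\sigma_c$ of $Q(R)$ that commutes with $L(R)$. For invertible $c$ it is conjugation by $h_\delta(c)$, and the general case follows by polynomial identities.

If $c\in\Lambda_s$ and $c\Lambda_s\subseteq\Lambda_s$, then $\sigma_c$ maps $Q(\Lambda)$ into itself, and hence also ${}^mQ(\Lambda)$. So for $x\in Q(\Lambda)$, the group (5.1) contains both $\sigma_c(x)x_\delta(c^2\varphi(\bar x))$ and $\sigma_c(x)x_\delta(c\varphi(\bar x))$. Therefore
$$(c^2-c)\varphi(V_\Lambda)\subseteq\Lambda_l.\tag{5.2}$$
For $n=2$, let $c$ range over $K_0$. Since $\Lambda_l$ is a $K_0$-module, $(*)$ proves Step 1.

Let $n\ge3$. Now $S=\Lambda_s$, and (5.2) holds for all $c\in S$. Use the natural module, with symplectic basis $v_{\pm1},\dots,v_{\pm n}$. Let $W$ be the span of the $v_i$ with $i\ne\pm1$, so that $L_1=\mathrm{Sp}(W)$. The elements of $Q$ are the maps $z(v,c)$, for $v\in W$, given by
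$$v_1\mapsto v_1,\qquad v'\mapsto v'+(v,v')v_1\ \ (v'\in W),\qquad v_{-1}\mapsto v_{-1}+v+cv_1.$$
They satisfy $z(v,c)z(v',c')=z(v+v',c+c'+(v,v'))$ and ${}^mz(v,c)=z(mv,c)$. We identify $V_\Lambda$ with $W(S)$. If $u=z(u_0,c_0)$, then $\varphi(v)=\pm2(u_0,v)$.

Put $q(\sum t_iv_i)=\sum_{i\ge2}t_it_{-i}$. As $2S\subseteq\Lambda_l$,
$$Q(\Lambda)=\{z(v,c):v\in W(S),\ c\in q(v)+\Lambda_l\}.$$
Conjugation by $m$ does not change $c$. So (5.1) gives $\varphi(W(S))\subseteq S$ and
$${}^mQ(\Lambda)=\{z(v,c):v\in W(S),\ c\in q(v)+\varphi(v)+\Lambda_l\}.$$

Fix $i\ne\pm1$. Put $t=\varphi(v_i)$ and $v=v_i+(t^2-t)v_{-i}$. By (5.2), modulo $\Lambda_l$ we have
$$\varphi(v)\equiv t,\qquad q(v)+\varphi(v)\equiv t^2\equiv0 .$$
Thus $z(v,0)\in{}^mE$, and this element sends $v_{-1}$ to $v_{-1}+v$.

The group ${}^mE$ also contains $w_\delta$, and elements $z(\pm v_{-i},c)$ for suitable $c$. The $w_\delta$-conjugate of one of these sends $v_{-1}+v$ to $v$. So $v$ lies in the ${}^mE$-orbit of $v_{-1}$.

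Write $\tau_v$ for the transvection $x\mapsto x+(v,x)v$. Since $\tau_{v_{-1}}=x_{-\delta}(\pm1)\in{}^mE$, we get $\tau_v\in{}^mE$. Conjugating by $u$ gives
$$\tau_{v+rv_1}\in{}^gE\le H,\qquad r=(u_0,v).$$

This transvection fixes $v_{\pm j}$ for an index $j\neq\pm1,\pm i$. So it is conjugate, by a signed permutation in $D$, to an element of $H\cap L_1(R)$. Such elements preserve $W(S)$, by the first paragraph of the proof. Hence $\tau_{v+rv_1}$ has entries in $S$. Applying it to $v_{-i}$ gives $r\in S$.

Therefore $t\equiv\varphi(v)=\pm2r\equiv0$, that is, $\varphi(v_i)\in\Lambda_l$. For $c\in S$, (5.2) now gives $\varphi(cv_i)\equiv c^2\varphi(v_i)\equiv0$. This completes Step 1.

**Step 2: $m\in N$.** By Step 1 and (5.1), $m$ normalizes $Q(\Lambda)$. It commutes with $w_\delta$, so it also normalizes the opposite group $Q^-(\Lambda)={}^{w_\delta}Q(\Lambda)$. The group generated by these two is normalized by every generator of $E$, and it contains $x_\delta(1)$. By Lemma 3.2(2) it equals $E$.

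**Step 3: $u\in E$.** By Step 2, ${}^uE={}^gE\le H$. For each $\gamma$ of degree 1 there is a long root $\nu$ of degree 0 with $\langle\gamma,\nu^\vee\rangle=-1$. Take $\nu=\delta-2\gamma$ if $\gamma$ is short, and $\nu=\pm(\varepsilon_1-\varepsilon_2)$ if $\gamma$ is long.

The commutator $[u,x_\nu(1)]$ lies in $H\cap Q(R)=Q(\Lambda)$. Its coordinate at $\gamma+\nu=s_\nu\gamma$ is, up to sign, the coordinate of $u$ at $\gamma$. Hence $u\in Q(\Lambda)x_\delta(t)$ for some $t\in R$.

Then $[x_\delta(t),x_{-\beta}(1)]\in H$. By (2.1) and Lemma 3.1, $t\in\Lambda_l$. So $u\in E$ and $g\in N$. ∎

**Lemma 5.2.** *The $E$-conjugates of $y$ generate $E$. If $z$ is an $H$-conjugate of $y$, then ${}^zE\le N$.*

*Proof.* The normal closure of $y$ in $E$ contains $[y,x_\delta(1)]=x_{\delta-2\beta}(\pm1)x_\delta(-1)$. By Lemmas 3.1 and 3.2 it equals $E$.

The root $\delta-2\beta$ has degree 0, and $B$ normalizes both $X_\delta$ and $P_1$. So ${}^{gyg^{-1}}x_\delta(1)\in P_1$ for $g\in B(\mathbb C)C(y)$. By Lemma 4.1 and (F1), this holds for all $g\in G(R)$.

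For $e\in E$, Proposition 5.1 now gives ${}^{e^{-1}ze}x_\delta(1)\in N$. Thus ${}^z({}^ex_\delta(1))\in N$. The elements ${}^ex_\delta(1)$ generate $E$, by Lemma 3.2(2). ∎

Let $\widehat G(S)$ be the group of elements of $G(R)$ whose image in the adjoint group lies in $G_{\rm ad}(S)$.

**Proposition 5.3.** $H\le\widehat G(S)$.

*Proof.* We first show that
$$g\in G(R),\quad{}^gD\le\widehat G(S)\quad\Longrightarrow\quad g\in\widehat G(S).\tag{5.3}$$
The commutator map factors through a morphism $G_{\rm ad}\times G_{\rm ad}\to G$ over $\mathbb Z$. As $D$ is perfect, the hypothesis gives ${}^gD\le G(S)$.

Fix a prime $q$. Choose an admissible lattice $V$ whose reduction modulo $q$ is one of the modules in (F3). By Burnside's theorem, the additive span of $E(\mathbb Z)$ in $\operatorname{End}V$ has finite index $j$ prime to $q$. Hence
$$j\cdot g(\operatorname{End}V)g^{-1}\subseteq\operatorname{End}V\otimes S.$$
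Apply (F2) to the $G_{\rm ad}$-module $\operatorname{End}V$. For each $\phi\in\mathbb Z[G_{\rm ad}]$, some power of $j$ multiplies $\phi(g)$ into $S$. Since $q$ was arbitrary, $\phi(g)\in S$. This proves (5.3).

Now apply (5.3) three times. Since $E\le G(S)$, it gives $N\le\widehat G(S)$. By Lemma 5.2, it then shows that every $H$-conjugate of $y$ lies in $\widehat G(S)$. Hence ${}^gE\le\widehat G(S)$ for $g\in H$, and a third application gives $g\in\widehat G(S)$. ∎

We next use the standard device of doubling the ring. For $M\le G(R)$ normalized by $D$ and of level $I$, put
$$\widetilde M=\{(xd,d):x\in M,\ d\in D\}\le G(R\times R).\tag{5.4}$$
This group contains the elementary group over the diagonal copy of $K$. Its level at $\alpha$ is $\{(k+t,k):k\in K,\ t\in I_\alpha\}$.

**Lemma 5.4.** *If $g\in H$ and ${}^gE\le N$, then ${}^gE\le E$.*

*Proof.* The group $M={}^{g^{-1}}E\le H$ is normalized by $E$. Let $I$ be its level, and let $J$ be the ideal of $S$ generated by $I_s$.

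Apply Proposition 5.3 to $\widetilde M$. It shows that the adjoint image of $\widetilde M$ is defined over the ring $\{(s,s')\in S\times S:s-s'\in J\}$. Since $M\times1\le\widetilde M$, the image of $M$ in $G_{\rm ad}(S/J)$ is trivial. As $g\in\widehat G(S)$, the image of $E$ is trivial too. But $x_\delta(1)\in E$, so $J=S$.

The squares of the elements of $I_s$ therefore generate the unit ideal of $S$. They lie in $A$, and $S$ is integral over $A$, so they generate the unit ideal of $A$. By Lemma 3.2(2), $I_l$ is an $A$-module containing these squares. So $1\in I_l$, and the same lemma gives $M\ge E$. ∎

**Proof that $H\le N$.** Let $z$ be an $H$-conjugate of $y$. Lemmas 5.2 and 5.4 give ${}^zE\le E$. As $z$ has finite order, $z\in N$. For $g\in H$, the group ${}^gE$ is generated by such conjugates, so ${}^gE\le N$. Lemma 5.4 gives ${}^gE\le E$ for all $g\in H$. ∎

## 6. Type $G_2$

Let $D\le H\le G(R)$ have level $\Lambda$. Both $\Lambda_l$ and $S=\Lambda_s$ are rings. Here $\beta=2a+b$ and $\delta=3a+2b$.

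Let $V$ be the minimal admissible lattice in the 7-dimensional module. It has a basis $v_\mu$, indexed by the short roots and $0$. For short $\mu$,
$$x_{-\mu}(t)v_\mu=v_\mu\pm tv_0\pm t^2v_{-\mu},\qquad x_\gamma(t)v_\mu=v_\mu\pm tv_{\mu+\gamma}\quad(\gamma\ne-\mu).$$
The last term is omitted if $\mu+\gamma$ is not a short root. Long root elements fix $v_0$. The $E(\mathbb Z)$-orbit of $v_\beta$ spans $V$. For a covector $\eta$, write $\eta_\mu=\eta(v_\mu)$.

Under the $\mathrm{SL}_2$ of $\beta$, the dual basis vectors $v_\beta^*,v_0^*,v_{-\beta}^*$ span the lattice of binary quadratic forms. The element $y$ fixes $X^2+XY+Y^2$. So, with suitable signs of the basis, it fixes
$$\xi=v_\beta^*+v_0^*+v_{-\beta}^*.$$
Over $\mathbb C$ the fixed space of $y$ is a line, and $C(y)$ has no nontrivial characters. Hence $C(y)$ fixes $\xi$.

A long root element $x_\alpha(t)$ fixes $\xi$ if $\alpha\perp\beta$. Otherwise
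$$x_\alpha(t)\xi=\xi\pm tv_\mu^*,\tag{6.1}$$
and each $\mu\in\{\pm a,\pm(a+b)\}$ occurs for some $\alpha$.

Let $\Gamma\le E(\mathbb Z)$ be generated by the long root elements. Up to sign, it permutes the six vectors $v_\mu^*$ with $\mu\neq0$ in two orbits of three. So (6.1) shows that **$\Gamma\xi$ spans $V^*$**.

Define the word map
$$\omega(g)=[\,{}^{gyg^{-1}}x_\delta(1),\ x_\delta(1)\,].$$

**Lemma 6.1.** *Let $g\in G(R)$ and $\eta=g\xi$. Then $\omega(g)\in Q(R)$. Its coordinates at $b$ and $a+b$ are $\pm\eta_\beta^3$ and $\pm\eta_\beta^2\eta_{a+b}$. Also $\omega(1)=x_b(\pm1)$.*

*Proof.* Both $\omega(g)$ and $g\xi$ are invariant under right multiplication by $C(y)$. By Lemma 4.1 and (F1), it suffices to take $g\in B(\mathbb C)$.

Write $g=x_a(r)\tau u$ with $\tau\in T$ and $u\in Q$. Put $\lambda=\delta(\tau)^{-1}$ and $c=\beta(\tau)^{-1}$. Then
$$\omega(g)={}^g[x_{\delta-3\beta}(\pm\lambda),x_\delta(\lambda)]={}^gx_b(\pm\lambda^2).$$
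As $b-2\delta=-3\beta$, the two coordinates are $\pm c^3$ and $\pm rc^3$. The group $Q$ fixes $v_\beta$ and $v_{a+b}$, so $\eta_\beta=c$ and $\eta_{a+b}=\pm rc$. All signs are independent of $g$. ∎

**Proposition 6.2.** $H\le G(S)$.

*Proof.* For $g\in H$ we have $\omega(g)\in H\cap Q(R)=Q(\Lambda)$. The Weyl group is transitive on ordered pairs of *adjacent* short roots, that is, short roots at angle $60^\circ$. Hence
$$\eta_\mu^3\in S,\qquad\eta_\mu^2\eta_\nu\in S\qquad(\eta\in H\xi;\ \mu,\nu\text{ adjacent}).\tag{6.2}$$

Replace $R$ by the $S$-algebra generated by the matrix entries of $H$. Since the orbits of $v_\beta$ and $\xi$ span $V$ and $V^*$, these entries are integer combinations of elements $\eta_\beta$ with $\eta\in H\xi$. So $R$ is integral over $S$.

Fix a maximal ideal $\mathfrak n$ of $S$ and a prime $\mathfrak N$ of $R$ over it. Put $O=S_{\mathfrak n}\subseteq R_{\mathfrak n}$. It suffices to show that the entries of $H$ lie in $O$. By (6.2),
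$$\eta_\mu\notin\mathfrak N\quad\Longrightarrow\quad\eta_\mu^3\in O^\times\ \text{ and }\ \eta_\nu\in\eta_\mu O\ \text{ for $\nu$ adjacent to $\mu$}.\tag{6.3}$$
By $(*)$, the image of $K$ in $R/\mathfrak N$ has at least three elements.

*Claim: each $\eta\in H\xi$ lies in $cV_O^*$ for some $c\in R_{\mathfrak n}$ with $c^3\in O^\times$.*

We may move $\eta$ by $D$. Since $\eta$ is nonzero modulo $\mathfrak N$, we may assume that $c=\eta_\beta\notin\mathfrak N$.

For $\mu=a+b,\ a,\ -a$ in turn, apply $x_{\beta-\mu}(1)$ if $\eta_\mu\in\mathfrak N$. This changes $\eta_\mu$ by $\pm c$, and it does not change the coordinates at higher weights. So we may assume $\eta_\mu\notin\mathfrak N$ for $\mu=\beta,a+b,a,-a$. These are four consecutive vertices of the hexagon of short roots. By (6.3), $\eta_\mu\in cO$ for all six short roots.

Choose $k\in K\setminus\mathfrak N$ such that $\eta'=x_a(k)\eta$ has $\eta'_{a+b}=\eta_{a+b}\pm kc\notin\mathfrak N$. This excludes only two residues. By (6.3),
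$$\eta'_{-a}=\eta_{-a}\pm k\eta_0\pm k^2\eta_a\in cO.$$
Hence $\eta_0\in cO$, which proves the claim. Note that $cO$ is the $O$-span of the coordinates of $\eta$, so it depends only on $\eta$.

Let $g\in H$, and let $\alpha$ be a long root not orthogonal to $\beta$. For $k\in K$, write $gx_\alpha(k)\xi=c_k\zeta_k$ as in the claim, with $\zeta_k\in V_O^*$. Choose $k$ with $k(1-k)\notin\mathfrak N$. By (6.1),
$$\zeta_k=(1-k)\frac{c_0}{c_k}\,\zeta_0+k\frac{c_1}{c_k}\,\zeta_1 .$$
The vectors $\zeta_0,\zeta_1$ are independent modulo $\mathfrak n$. By Cramer's rule both coefficients lie in $O$. They are units of $R_{\mathfrak n}$, and hence of $O$. Thus $c_0O=c_1O$.

This holds for every $g\in H$. So for a fixed $g$, one scalar $c$ serves for all vectors in $g\Gamma\xi$. Since $\Gamma\xi$ spans $V^*$, the matrix of $g$ on $V^*$ is $cg_0$, where $g_0$ has entries in $O$. From $\det g=1$ we get $c^{-7}\in O$. Therefore $c=(c^{-7})^2(c^3)^5\in O$. ∎

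**Proposition 6.3.** *For every maximal ideal $\mathfrak m$ of $A$, the image of $H$ in $G(S_{\mathfrak m})$ lies in $E(\Lambda_{\mathfrak m})$.*

*Proof.* Let $g\in H$. The Weyl translates of the big cell $\Omega=U^-TU$ cover $G$, and $S_{\mathfrak m}$ is local. After multiplying $g$ by an element of $E(\mathbb Z)$, we may write its image as
$$u^-h_a(t_1)h_b(t_2)u^+\in\Omega(S_{\mathfrak m}).\tag{6.4}$$
If $3\notin\mathfrak m$, then $(\Lambda_l)_{\mathfrak m}=S_{\mathfrak m}$ and we are done. So assume $3\in\mathfrak m$.

Put $S'=S/3S$ and $F=\Lambda_l/3S$, a subring of $S'$. Let $\rho:G(S)\to G(S')$ be reduction followed by the special isogeny $\theta$. We claim that $\rho(H)\le G(F)$.

The group $\rho(H)$ contains $E(\mathbb F_3)$. By Proposition 6.2 applied to $\rho(H)$, it suffices to show that its short level lies in $F$. Suppose that $\rho(h)=x_{a+b}(t)$ with $h\in H$. In characteristic 3 this element commutes with $\rho(x_\delta(1))=x_\beta(\pm1)$. The definition of $\omega$ therefore gives
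$$\rho(\omega(h))={}^{\rho(h)}\rho(\omega(1))={}^{x_{a+b}(t)}x_a(\pm1)=x_a(\pm1)x_\beta(\pm2t).$$
On the other hand $\omega(h)\in Q(\Lambda)$, so $\rho(\omega(h))\in U(F)$ by (F4). Hence $t\in F$, which proves the claim.

The inclusion $F_{\mathfrak m}\subseteq S'_{\mathfrak m}$ is a local homomorphism of local rings, and $\Omega$ is open in $G$. So the localization of $\rho(g)$ lies in
$$G(F_{\mathfrak m})\cap\Omega(S'_{\mathfrak m})=\Omega(F_{\mathfrak m}).$$
Apply (F4) to (6.4), and use the uniqueness of coordinates in $\Omega$. It follows that $t_2^{\pm1}$ and all long root coordinates of $u^\pm$ lie in $(\Lambda_l)_{\mathfrak m}$. Thus every factor of (6.4) lies in $E(\Lambda_{\mathfrak m})$. ∎

**Proof that $H$ normalizes $E(\Lambda)$.** We use the Quillen–Suslin patching argument, as in [Td]. Fix $g\in H$, a root $\alpha$, and $t\in\Lambda_\alpha$. The set
$$\mathfrak a=\{c\in A:{}^gx_\alpha(cAt)\subseteq E(\Lambda)\}$$
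is an ideal of $A$. We show that it lies in no maximal ideal $\mathfrak m$.

The pair $\Lambda'=\Lambda_{\mathfrak m}[X,Y]$ is admissible. Put $E_k=E(X^k\Lambda')$. We claim that
$${}^{x_\gamma(\lambda)}E_{2k}\le E_k\qquad(\lambda\in(\Lambda_\gamma)_{\mathfrak m}).$$
By the commutator formula, conjugation by $x_\gamma(\lambda)$ sends every generator of $E_k$ with root different from $-\gamma$ into $E_k$.

For the remaining root, write $-\gamma=\gamma'+\gamma''$, with $\gamma'$ long and $\gamma''$ of the same length as $\gamma$. For $f\in\Lambda'_\gamma$, expand $[x_{\gamma'}(\pm X^k),x_{\gamma''}(X^kf)]$. This expresses $x_{-\gamma}(X^{2k}f)$ through generators of $E_k$ with roots different from $-\gamma$. The claim follows.

By the claim and Proposition 6.3, for some $k$ we have, over $S_{\mathfrak m}[X,Y]$,
$${}^gx_\alpha(X^kYt)=\prod_ix_{\gamma_i}(Xf_i),\qquad f_i\in\Lambda'_{\gamma_i}.$$
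Substitute $sX$ for $X$, with $s\in A\setminus\mathfrak m$ clearing the denominators. The right side then lifts to $E(X\Lambda[X,Y])$.

The two sides are now elements of $G(S[X,Y])$ that agree at $X=0$ and after localization. So they become equal after a further substitution of the same kind. Setting $X=1$ and letting $Y$ range over $A$ gives an element of $\mathfrak a\setminus\mathfrak m$.

Thus $1\in\mathfrak a$, and ${}^gx_\alpha(t)\in E(\Lambda)$. ∎

## 7. Proofs of the main results

**Proof of Theorem 1.**

*Existence.* Let $\Lambda$ be the level of $H$. It is admissible by Lemma 3.2, and $E(\Lambda)\le H$. For simply connected $G$, normality was proved in §§5–6.

In general, let $\pi:G_{\rm sc}\to G$ be the simply connected cover, and let $g\in H$. The fibre of $\pi$ over $g$ is the spectrum of a faithfully flat $R$-algebra $R'\supseteq R$. So $g$ lifts to $G_{\rm sc}(R')$. The preimage of $H$ in $G_{\rm sc}(R')$ has the same level $\Lambda$, and therefore normalizes $E_{\rm sc}(\Lambda)$. Hence $g$ normalizes $E(\Lambda)$.

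*Uniqueness.* Suppose $\Lambda'$ also satisfies the conclusion. Then $\Lambda'\subseteq\Lambda$, and $E(\Lambda')$ is normalized by $E(\Lambda)$. Lemma 3.2(2) gives $E(\Lambda')=E(\Lambda)$. Lemma 3.3 then gives $\Lambda'=\Lambda$.

*Necessity of $(*)$.* Let $\Phi$ have rank 2, and let $K\to\mathbb F_2$ be a homomorphism. Embed $K$ diagonally in $R=K\times\mathbb F_2$. The group $\Delta=E(\mathbb F_2)$ is $\mathrm{Sp}_4(2)$ or $G_2(2)$. Its derived group $\Delta'$ is perfect and has index 2. Put $H=(1\times\Delta')D$. Then $H\cap(1\times\Delta)=1\times\Delta'$.

The normal closure of $D$ in $H$ is $H$. So the conclusion of the theorem would force $H=E(\Lambda)$ for an admissible pair $\Lambda$.

Put $e=(0,1)\in R$. The group $H$ contains the commutator (2.1) for the two simple roots, with $t=u=e$. By Lemma 3.3, $e\in\Lambda_l$. Hence $1\times\Delta\le H$, a contradiction. ∎

**Proof of Corollary 2.** Let $M_0$ be generated by the $D$-conjugates of the root elements of $M$. The root elements of the group $\widetilde M$ in (5.4) generate $\widetilde{M_0}$. By Theorem 1, this subgroup is normal in $\widetilde M$. Commuting $(x,1)$ with $(d,d)$ gives $[M,D]\le M_0$.

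Conversely, $[M,D]$ is normalized by $D$. It contains the commutators (2.1) with $t\in I_l$, $u=1$, and with $t=1$, $u\in I_s$. By Lemma 3.1 it contains every root element of $M$. ∎

**Proof of Corollary 3.** In rank at least 3, the kernel $Z$ of $\mathrm{St}(\Phi,R)\to E_{\rm sc}(R)$ is central [LSV]. Let $H$ be the given subgroup, and let $\Lambda$ be the level of its image. Let $E^*$ be generated by the Steinberg generators with coefficients in $\Lambda$.

The group $E^*$ is perfect. Indeed, the roots of at least one length lie in subsystems of type $A_2$, and (2.1) handles the other length.

By Theorem 1, $E^*Z$ is a normal subgroup of $HZ$. So $E^*=[E^*Z,E^*Z]$ is normal in $HZ$ and is contained in $[HZ,HZ]\le H$. Uniqueness follows by projecting to $G_{\rm sc}(R)$. ∎
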